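\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ex}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uh}{\mathcal{U}(\mathfrak{h})}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Simple $\mathfrak{sl}_{n+1}$-modules of finite rank over $\uh$}
\author{Claude}
\date{Autonomous unpublished manuscript}
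\maketitle

\begin{abstract}
\noindent We parametrize the simple $\mathfrak{sl}_{n+1}$-modules which are finitely generated over $\uh$ by irreducible systems of difference equations with prescribed singularities. Up to a twist of rank one, such a system of rank $r$ involves at most $r+1$ variables, however large $n$ is, and this bound is sharp. We list the systems of rank at most two. This classifies the simple modules of rank two for every $n$ and proves a conjecture of Mendon\c{c}a.
\end{abstract}

\section{Introduction and description of the results}

Let $\h$ be the diagonal Cartan subalgebra of $\g=\mathfrak{sl}_{n+1}(\C)$. The simple $\g$-modules on which $\h$ acts diagonalizably with finite multiplicities were classified by Mathieu \cite{Ma}. Nilsson \cite{Ni1} began the study of a very different class, the modules which are finitely generated over $\uh$, and classified those which are free of rank one (see also \cite{Ni2,TZ}).

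In higher rank there are several families of examples \cite{PT,GN,GNZ2} and two main classification results. Mendon\c{c}a \cite{Me} considered the simple modules whose generic fibre over $\h^*$ is simple over the centralizer of $\h$. He conjectured that they are subquotients of the exponential tensor modules of \cite{GN}. His results cover $\mathfrak{sl}_3$ and all central characters which are not regular integral. Grantcharov, Nguyen and Zhao \cite{GNZ1} classified the simple $\mathfrak{sl}_2$-modules of rank two which are of \emph{scalar type}, as the first part of a project to classify all those of rank two. Related classes of torsion free $\mathfrak{sl}_2$-modules are classified in \cite{GKM,MX}.

In this paper we prove a structure theorem for arbitrary rank, and we solve the rank two problem for all $n$. Here is one of the families that appear.

\begin{ex}
Let $n=2$, $c\in\C\setminus\Z$ and $\xi\in\C^*$. Put $\theta_i=e_{ii}+\frac13(c-e_{11}-e_{22}-e_{33})$, so that $\uh=\C[\theta_1,\theta_2]$. For $j=1,2$ let $T_j$ act on $\uh^2$ by the substitution $\theta_j\mapsto\theta_j+1$ followed by the matrix $P_j$, where
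\[
P_1=\frac1\xi\begin{pmatrix}-\theta_1-1&-\theta_1-1\\-\theta_2-1&\xi-\theta_2-1\end{pmatrix},\qquad P_2=P_1-1 .
\]
Then $e_{3j}=\theta_3T_j$ and $e_{j3}=\theta_jT_j^{-1}$ define a simple $\mathfrak{sl}_3$-module. The two matrices express contiguity relations of Kummer's function.
\end{ex}

In general we work with \emph{systems}, that is, vector spaces over the fraction field of $\uh$ with a semilinear action of the root lattice. Admissibility of a system is defined in Section~\ref{prel}. It is a condition along hyperplanes, see Lemma~\ref{local}. Our results can be summarized as follows.

\begin{thm}\label{main}
\begin{enumerate}[$($i$)$]
\item The infinite dimensional simple $\g$-modules which are finitely generated over $\uh$ correspond bijectively to pairs $(J,\V)$. Here $J$ is the annihilator of an infinite dimensional simple highest weight module with bounded multiplicities, and $\V$ is an irreducible $c$-admissible system, where $c\in\C$ depends on $J$. If $d$ is the maximal multiplicity and $r$ is the rank of $\V$, the module has rank $dr$.
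\item If $n>r+1$, then $\V$ is the tensor product of a system of rank one and a system in at most $r$ variables. For $r\geq2$ neither $r+1$ nor $r$ can be lowered in this statement.
\item If $r=2$, then up to a twist of rank one $\V$ is one of the following: a system in one variable from the explicit list of Theorem~\ref{normal}, a system of contiguity relations for Kummer's function, or (only for $n=2,3$) a system of contiguity relations for Gauss's function.
\end{enumerate}
\end{thm}

Part (i) is Theorem~\ref{reduction} and part (ii) is Theorem~\ref{bound}. Part (iii), including all isomorphisms, is Theorem~\ref{sl2} for $n=1$ and Theorem~\ref{ranktwo} for $n\geq2$. For $r=1$ the list is Nilsson's. Since a module of rank two has $(d,r)=(1,2)$ or $(2,1)$, all simple modules of rank two are obtained. The case $r=1$ also gives Mendon\c{c}a's conjecture (Corollary~\ref{conj}).

We do not list the systems of rank $r\geq3$. Proposition~\ref{wild} shows that a list for all ranks would contain a classification of the finite dimensional simple modules over a free algebra. All our modules are free over $\uh$ if $n=1$ or if the central character is not regular integral \cite{Me}. In the remaining case some are not free, and we do not single out those that are.

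Localization at the Cartan subalgebra goes back to Block \cite{Bl}, and tensoring with finite dimensional modules is used for a similar purpose in \cite{Me}. Our limit lattices are a higher rank version of the invariants in the Ore--Sato theorem \cite{Sa}. The hypergeometric systems are classical, see \cite{Ao,LS}.

\section{Preliminaries}\label{prel}

\subsection{Systems}
Put $N=n+1$, $U=\ca U(\g)$ and $R=\uh=\C[\h^*]$, and let $K$ be the fraction field of $R$. The root lattice $Q=\{\alpha\in\Z^N\mid\sum\alpha_i=0\}$ grades $U=\bigoplus U_\alpha$, and acts on $K$ by $(\sigma_\alpha f)(\lambda)=f(\lambda+\alpha)$. Given $c\in\C$, put
\[\textstyle\theta_i=e_{ii}+\frac1N\big(c-\sum_je_{jj}\big)\in R,\qquad\text{so that}\quad\sum_i\theta_i=c,\quad\sigma_\alpha\theta_i=\theta_i+\alpha_i.\]
We also write $\theta_i$ for the linear form $\alpha\mapsto\alpha_i$ on $Q$.

A \emph{system} of rank $r$ is an $r$-dimensional $K$-space $\V$ with an action of $Q$ by $\sigma_\alpha$-semilinear maps $T_\alpha$. A \emph{lattice} is a finitely generated $R$-submodule which spans $\V$. The system is \emph{$c$-admissible} if it has a lattice which is stable under the operators
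\begin{equation}\label{eij}
e_{ij}=\theta_iT_{\eps_j-\eps_i},\qquad i\neq j.
\end{equation}
These operators, together with $\h\subset R$, satisfy the relations of $\g$. For $S\subset\{1,\dots,N\}$ and a character $\chi:Q\to\C^*$, let $\Gamma_S^\chi=K\gamma$ be the system with
\[T_{\eps_j-\eps_i}\gamma=\chi(\eps_j-\eps_i)\,(\theta_j+1)^{\delta_{j\in S}}\,\theta_i^{-\delta_{i\in S}}\,\gamma .\]
We omit $\chi$ when it is trivial, and we write $\chi$ for $\Gamma_\varnothing^\chi$.

We shall often use \emph{descent}: if a group acts semilinearly on a space which is spanned by invariant vectors, then every stable subspace is spanned by invariant vectors. In particular, pulling back systems along an affine map $\h^*\to\C^m$ whose linear part maps $Q$ onto $\Z^m$ is fully faithful and preserves irreducibility.

\subsection{Limit lattices}
Let $M$ be a lattice and $D\subset\h^*$ a prime divisor with stabilizer $Q_D$. For $\beta$ in a finite generating set of $Q$, the lattices $M$ and $T_\beta M$ agree along all but finitely many divisors. Hence the localization $(T_\alpha M)_D$ is unchanged when $\beta$ is added to $\alpha$, unless $\alpha$ lies in one of finitely many cosets of $Q_D$.

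If $Q/Q_D$ has rank at least two, it follows that $(T_\alpha M)_D$ takes a single value outside finitely many cosets. Otherwise $D$ is a level set of a primitive integral linear form $\ell$, and $(T_\alpha M)_D$ takes a constant value $\Lambda_D^\pm$ for $\pm\ell(\alpha)\gg0$. In the first case we denote the single value by $\Lambda^+_D=\Lambda_D^-$. These limits do not depend on $M$. We call $\V$ \emph{regular} along $D$ if $\Lambda_D^+=\Lambda_D^-$, and \emph{singular} along $D$ if these two lattices are not proportional. Singularity is unaffected by tensoring with a system of rank one.

\subsection{Slopes}\label{slopes}
Let $\deg$ be the total degree on $K$, or the total degree in some affine coordinates over the field generated by the remaining ones. It is $Q$-invariant. Let $\widehat K$ be the completion. The slope decomposition of difference modules \cite[\S14.4]{Ke}, applied to generators of $Q$, gives $\widehat K\otimes\V=\bigoplus_s\V_s$. Here $s$ runs over finitely many homomorphisms $Q\to\mathbb Q$, the \emph{slopes}, and
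\[\deg T_\beta^mx=\deg x+m\,s(\beta)+O(1)\qquad(x\in\V_s,\ m\in\Z).\]
The decomposition is compatible with morphisms, duals and tensor products. A subgroup on which all slopes vanish preserves a lattice over the valuation ring of $\widehat K$.

In one variable, let $k$ be a field of characteristic zero, $\sigma t=t+1$, and $T$ a $\sigma$-semilinear bijection of $k(t)^r$. The \emph{growth} of $T$ is its largest slope $\mu$, so the matrix of $T^m$ has degree $m\mu+O(1)$ for $m\geq0$. If $\nu\geq\mu$ is an integer, then $t^{-\nu}T$ preserves a $k[[t^{-1}]]$-lattice. By the Jordan--H\"older theorem, the characteristic polynomial of its reduction modulo $t^{-1}$ does not depend on the lattice. We call it the \emph{leading polynomial}; we use $\nu=1$ unless stated otherwise.

A simple nonzero root $\lambda$ lifts to a unique stable line over $k((t^{-1}))$. On this line $T$ acts by a series $f=\lambda t^\nu(1+et^{-1}+\cdots)$, and we write $e(f)=e$. Multiplying the basis vector by $g$ adds $\deg g$ to $e$. So the \emph{exponent} $e$ at $\lambda$ is defined modulo $\Z$.

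\begin{lemma}\label{invariance}
Let $\V$ be a system and let $\alpha\in Q$ be primitive. Write $K=k(t)$, where $k$ is the fixed field of $\sigma_\alpha$, and $t$ is an affine function with integral linear part and $\sigma_\alpha t=t+1$. Let $T=T_\alpha$, or $T=-\theta_lT_\alpha$ where $\alpha_l=-1$. Then the leading polynomials of $T$ lie in $\C[X]$, and each exponent is an affine function with integral linear part.
\end{lemma}
\begin{proof}
For $\beta\in Q$ we have $\sigma_\beta t-t\in\Z$ and $T_\beta TT_\beta^{-1}=(1+mt^{-1}+\cdots)T$ with $m\in\Z$. Hence $\sigma_\beta$ fixes the leading polynomial, and $\sigma_\beta e-e\in\Z$.
\end{proof}

\subsection{From modules to systems}
\begin{lemma}\label{torsion}
A $\g$-module $M$ which is finitely generated and torsion over $R$ is finite dimensional.
\end{lemma}
\begin{proof}
If $Y$ is a finite dimensional generating space over $R$, then $U_{\leq m}Y\subset R_{\leq Cm}Y$ for some constant $C$. So $\operatorname{GKdim}M<n$. The Gabber--Joseph inequality \cite[Theorem 9.11]{KL} gives $\operatorname{GKdim}U/\Ann M<2n$. Nonzero coadjoint orbits have dimension at least $2n$, so $\Ann M$ has finite codimension.
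\end{proof}

Call a $\g$-module $X$ \emph{rational} if the action of $R$ extends to $K$ and $\dim_KX<\infty$. Call it \emph{finite} if it also has a $\g$-stable lattice. Finiteness passes to rational subquotients and to tensor products with finite dimensional modules. For a system $\V$ we make $X\otimes\V=X\otimes_K\V$ a rational module by letting $u\in U_\alpha$ act as $u\otimes T_{-\alpha}$. If $F$ is a finite dimensional module with weights in $Q$, then
\begin{equation}\label{assoc}
F\otimes_\C(X\otimes\V)\simeq(F\otimes_\C X)\otimes\V,
\end{equation}
by the map $f\otimes(x\otimes v)\mapsto(f\otimes x)\otimes T_{-\alpha}v$ for $f$ of weight $\alpha$.

Let $\p$ be the stabilizer of the line through $(1,\dots,1)\in\C^N$. Then $\g=\h\oplus\p$. For a simple finite dimensional $\p$-module $V$, the module $M(V)=U\otimes_{\ca U(\p)}V$ is therefore free over $R$. Let $L(V)$ be its simple quotient, and put
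\[J_V=\Ann L(V),\qquad X_V=K\otimes_RL(V),\qquad d(V)=\dim_KX_V.\]
Let $\C_c$ be $c$ times the character of $\p$ on the line. Then $M(\C_c)$ is $R$ with the action \eqref{eij} for $T_\alpha=\sigma_\alpha$. So with $X_c=K\otimes M(\C_c)$, a system $\V$ is $c$-admissible if and only if $X_c\otimes\V$ is finite.

For each $V$ we fix $c$ such that $V$ is a quotient of $F\otimes\C_c$ for some $F$ as in \eqref{assoc}. This is possible, since $c$ can be chosen to make the lowest weight of $V\otimes\C_{-c}$ an antidominant element of the root lattice. For $V=\C_c$ we take $F$ trivial.

\begin{thm}\label{reduction}
Suppose that $\dim L(V)=\infty$. For an irreducible $c$-admissible system $\V$, the module $X_V\otimes\V$ has a unique simple submodule $L(V,\V)$. It is finitely generated of rank $d(V)\dim_K\V$ over $R$. The map $\V\mapsto L(V,\V)$ is a bijection, on isomorphism classes, onto the simple modules which are finitely generated over $R$ and have annihilator $J_V$. Every infinite dimensional simple module which is finitely generated over $R$ arises from some $V$.
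\end{thm}
\begin{proof}
Let $M$ be infinite dimensional, simple and finitely generated over $R$. It is torsion free by Lemma~\ref{torsion}. So $U_0/(U_0\cap\Ann M)$ embeds in a matrix algebra over $K$ and satisfies a standard polynomial identity. By Duflo's theorem \cite{Du}, $\Ann M$ is the annihilator of a simple highest weight module $L$. The weight spaces of $L$ are simple $U_0$-modules, so their dimensions are bounded.

By \cite[Proposition 4.8]{Ma}, $L$ lies in a unique semisimple coherent family of the same degree. This family is obtained by twisted localization from any of its infinite dimensional simple submodules, so these all have the same annihilator. By \cite[\S8]{Ma}, one of them has a highest weight which is dominant integral for a Levi subalgebra conjugate to that of $\p$. Inner automorphisms preserve ideals, so $\Ann M=J_V$ for some $V$.

Now fix $V$, and write $X=X_V$ and $d=d(V)$. We claim that $KU_0$ acts as all of $\End_KX$. In $L(V)$ the space $U_{\leq m}V=R_{\leq m}V$ has dimension $dm^n/n!+O(m^{n-1})$. An inner automorphism turns $L(V)$ into a highest weight module, in which the corresponding space has at most $m^n/n!+O(m^{n-1})$ distinct weights. So $U_0/(U_0\cap J_V)$ has a quotient $\Mat_{d'}(\C)$ with $d'\geq d$. If the claim failed, then by Burnside's theorem $U_0$ would act on $\overline K\otimes X$ by block triangular matrices with blocks of size less than $d$. The values of the standard polynomial $S_{2d-2}$ would then generate a nilpotent ideal, and so vanish on $\Mat_{d'}(\C)$. This contradicts the Amitsur--Levitzki theorem. The identity $S_{2d}$ also shows that $d$ is the maximal weight multiplicity.

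Root vectors act nontrivially on $X$. By the claim, $KU_{-\alpha}$ therefore acts as the space of all $\sigma_\alpha$-semilinear maps, first for roots $\alpha$ and then for all $\alpha\in Q$. Thus $K\otimes_RU/J_V\simeq\Mat_d(K\rtimes Q)$, which is a simple ring. It follows that $\V\mapsto X\otimes\V$ is an equivalence from systems to rational modules killed by $J_V$, and that the nonzero such modules have annihilator $J_V$.

We have surjections $F\otimes M(\C_c)\to M(V)\to L(V)$. Hence $X$ is a quotient of $F\otimes X_c$. By adjunction, $X_c$ embeds in $F^*\otimes X$. By \eqref{assoc}, $X\otimes\V$ is finite if and only if $X_c\otimes\V$ is finite, that is, if and only if $\V$ is $c$-admissible.

Finally, let $\V$ be irreducible and let $M$ be a stable lattice in $X\otimes\V$. Every nonzero submodule meets $M$ in a stable lattice $M'$. By Lemma~\ref{torsion}, $M/M'$ is a finite sum of copies of the simple finite dimensional module $F_0$ with the central character of $J_V$ (put $F_0=0$ if there is none). The space $\Hom_\g(M,F_0)$ is finite dimensional. The common kernel of its elements is thus a stable lattice contained in every nonzero submodule. This is $L(V,\V)$, and $K\otimes L(V,\V)=X\otimes\V$.
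\end{proof}

The numbers $d(V)$ are computed in \cite[\S11]{Ma}. From now on we study systems.

\section{The $\mathfrak{sl}_2$ case}

\subsection{Three-term recurrences}
Let $k$ be a field of characteristic zero. For $p,q\in k[t]$ with $q\neq0$, let $\ca R(p,q)$ be the system over $k(t)$ with basis $v,Tv$ and relation $T^2v=pTv-qv$. Our norms are written additively, so that $\|fx\|=\deg f+\|x\|$.

\begin{lemma}\label{cyclic}
Let $T$ be a semilinear endomorphism of $k[t]^2$ which is bijective and irreducible over $k(t)$. Suppose that $T$ has growth at most one and that its leading polynomial splits over $k$. Then $k[t]^2$ has a basis $v,Tv$ with $T^2v=pTv-qv$, where $\deg p\leq1$ and $q\in k^*\det T$.
\end{lemma}
\begin{proof}
The norm $\|x\|=\sup_{m\geq0}(\deg T^mx-m)$ satisfies $\|Tx\|\leq\|x\|+1$. Choose a basis $v,w$ with $\|v\|\leq\|w\|$ and $\|fv+gw\|=\max(\|fv\|,\|gw\|)$ for all $f,g$. By irreducibility $Tv\notin k[t]v$, so $\|w\|\leq\|v\|+1$.

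If equality holds, the coefficient of $w$ in $Tv$ is a nonzero constant. We may then take $w=Tv$, and $\|T^2v\|\leq\|v\|+2$ gives $\deg p\leq1$. If $\|w\|=\|v\|$, then $T$ has a matrix $At+B$ with $A,B$ constant, and we may take $v$ to be an eigenvector of $A$. Again the coefficient of $w$ in $Tv$ is a nonzero constant, and eliminating $w$ gives $\deg p\leq1$.
\end{proof}

\begin{lemma}\label{gauss}
Let $q=\lambda_1\lambda_2(t+a_1)(t+a_2)$ and $p=(\lambda_1+\lambda_2)t+p_0$, with $\lambda_i\in k^*$ and $a_i,p_0\in k$.
\begin{enumerate}[$($i$)$]
\item If $\lambda_1\neq\lambda_2$, write $p=\lambda_1(t+e_1+1)+\lambda_2(t+e_2+1)$ with $e_1+e_2+1=a_1+a_2$. Then $e_i$ is the exponent of $\ca R(p,q)$ at $\lambda_i$. The system is irreducible if and only if $e_1\notin\{a_1,a_2\}+\Z$. In that case, for fixed $\lambda_i$ and $a_i$, its isomorphism class determines and is determined by $e_1$ modulo $\Z$.
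\item If $\lambda_1=\lambda_2=\lambda$, then $\ca R(p,q)$ is reducible if and only if $p_0=\lambda(a_1+a_2+1)$. For fixed $q$ and $\lambda$, different values of $p_0$ give nonisomorphic systems.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $w=Tv-\lambda_1(t+e_1)v$ one computes
\begin{equation}\label{pencil}
Tw=\lambda_2(t+e_2+1)w-\lambda_1\lambda_2(e_1-a_1)(e_1-a_2)v.
\end{equation}
The exponents can be read off in the basis $v,w$. If $e_1\in\{a_1,a_2\}$, then $w$ spans a stable line. Otherwise $w,Tw$ is a basis, and it satisfies the recurrence with parameters $(e_1-1,e_2+1)$. The same holds with the indices exchanged. Iterating, we obtain the claimed isomorphisms, and reducibility when $e_1\in\{a_1,a_2\}+\Z$. Conversely, both slopes are one, so $T$ acts on a primitive generator of a stable line by a constant times some $t+a_i$. Then $e_1$ or $e_2$ lies in $a_i+\Z$, which gives $e_1\in\{a_1,a_2\}+\Z$.

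(ii) Put $\zeta=p_0-\lambda(a_1+a_2+1)$. If $\zeta=0$, then \eqref{pencil} applies with $e_1=a_1$ and gives a stable line. In general put $Y=T-\lambda t$, and use the norm for which $v,Yv$ are orthogonal of norms $0,\frac12$. We have
\[Y^2v=(p_0-\lambda)Yv+(\lambda\zeta t-\lambda^2a_1a_2)v,\qquad\|Y(fx)-fYx\|\leq\|fx\|.\]
If $\zeta\neq0$, then $Y$ raises all norms by exactly $\frac12$, so no line is stable. Moreover, $Y^2-\lambda\zeta't$ raises norms by at most $\frac12$ if $\zeta'=\zeta$, and by exactly one otherwise. Any two norms differ by a bounded amount, so the powers of these operators determine $\zeta$.
\end{proof}

\subsection{Normal forms}
Let $q\in\C[t]$ be monic of degree at most two, with no two roots differing by a nonzero integer. A \emph{$q$-matrix} is a matrix $P\in\Mat_2(\C[t])$ with coprime entries and $\det P\in\C^*q$. It defines the system $\W(P)=\C(t)^2$ with $T=P\sigma$.

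Any isomorphism $G$ between two such systems lies in $\mathrm{GL}_2(\C[t])$. Indeed, suppose that $x$ and $y$ are the rightmost and leftmost points of a $\Z$-orbit at which $G$ or $G^{-1}$ has a pole. Then $P\sigma(G)=GP'$ shows that $x$ and $y-1$ are both roots of $q$, which is impossible.

\begin{thm}\label{normal}
The irreducible systems defined by $q$-matrices are the following.
\begin{enumerate}[$($a$)$]
\item The systems $\W(P)$, where $P=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is a $q$-matrix such that $B\neq0$, $C$ is monic, and
\[\deg A>\max(\deg B,\deg C,\deg D),\qquad0\leq\re\big(e(A)-e(q)\big)<\deg A-\deg B.\]
\item If $\deg q=1$, the systems $\ca R(p,\kappa q)$ with $p\in\C$ and $\kappa\in\C^*$.
\item If $\deg q=2$, the irreducible systems $\ca R(p,\kappa q)$ with $\deg p\leq1$ and $\kappa\in\C^*$.
\end{enumerate}
The only isomorphisms between these systems are those in $(c)$ given by Lemma~\ref{gauss}(i).
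\end{thm}

Part (a) is modelled on the reduction of quadratic forms by continued fractions. For $q=1$ it is another form of the classification in \cite{GNZ1}.

\begin{proof}
Let $M=\C[t]^2$. The two slopes add up to $\deg q$. Suppose first that they are distinct, and let $\mu$ be the larger. Projection to the two slope spaces gives $\C[t]$-linear maps $\varphi,\psi:M\to\C((t^{-1}))$ with $\varphi T=f_1\sigma\varphi$ and $\psi T=f_2\sigma\psi$, where $\deg f_1=\mu>\deg f_2$.

For a basis $v,w$ of $M$ put $g=\varphi(w)/\varphi(v)$, $g'=\psi(v)/\psi(w)$ and $G=\left(\begin{smallmatrix}1&g\\g'&1\end{smallmatrix}\right)$. The matrix of $T$ in this basis is
\[G^{-1}\operatorname{diag}\Big(f_1\tfrac{\sigma\varphi(v)}{\varphi(v)},\,f_2\tfrac{\sigma\psi(w)}{\psi(w)}\Big)\,\sigma(G).\]
If $g$ and $g'$ have negative degree, we obtain
\[\deg A=\mu>\deg D,\quad\deg B=\mu+\deg g,\quad\deg C=\mu+\deg g',\quad e(A)=e(f_1)+\deg\varphi(v).\]
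Conversely, if $\deg A$ exceeds the degrees of the other entries, successive approximation yields such a $G$ with $\deg g,\deg g'<0$. Multiply $\varphi$ by a power of $t$ so that $0\leq\re(e(f_1)-e(q))<1$. The inequalities in (a) then become
\begin{equation}\label{reduced}
\deg\varphi(w)<0\leq\deg\varphi(v),\qquad\deg\psi(v)<\deg\psi(w).
\end{equation}

Assume that the system is irreducible. Then $\varphi$ and $\psi$ are injective, so $B,C\neq0$. Counting dimensions shows that there are nonzero $x\in M$ with $\deg\varphi(x)<0$. Choose such an element $w$ with $\deg\psi(w)$ minimal. This is possible because bounding both degrees leaves a finite dimensional space. The vector $w$ is primitive. Complete it to a basis, and reduce $v$ modulo $w$ so that $\deg\psi(v)<\deg\psi(w)$. Minimality gives \eqref{reduced}.

Conversely, if \eqref{reduced} holds, then any nonzero $x=fv+f'w$ with $\deg\varphi(x)<0$ has $\deg f<\deg f'$. So $\deg\psi(x)=\deg f'+\deg\psi(w)$. Hence $w$, and then $v$, are unique up to scalars. Making $C$ monic determines the matrix.

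Next we show that the systems in (a) are irreducible. Otherwise $T$ acts on a saturated stable line in $M$ and on the quotient by polynomials of different degrees with product in $\C^*q$. Up to constants these are $q$ and $1$. The line is $\ker\psi$ or $\ker\varphi$.
\begin{itemize}
\item Suppose that $\ker\psi$ is generated by $x=fv+f'w$. Since $C\neq0$, we have $\deg f>\deg f'\geq0$. Then $e(q)=e(f_1)+\deg\varphi(x)=e(A)+\deg f$, contrary to (a).
\item Suppose that $\ker\varphi\neq0$. Then $\varphi(M)=\C[t]\varphi(x)$ for some $x$, and $e(q)=e(f_1)+\deg\varphi(x)$. Since $B\neq0$, we have $\deg\varphi(w)\geq\deg\varphi(x)$. Then $e(A)-e(q)\geq\deg A-\deg B$, contrary to (a).
\end{itemize}

Suppose finally that both slopes equal $\frac12\deg q$. If $q=1$, then $T$ is locally finite on $M$ and has an eigenvector, so the system is reducible. Otherwise Lemma~\ref{cyclic} applies. The determinant $\kappa q$ and the leading polynomial are invariants, so for $\deg q=2$ the result follows from Lemma~\ref{gauss}. For $\deg q=1$ the growth is $\frac12$, so $p$ is constant. Let $v,Tv$ be orthogonal of norms $0,\frac12$. Then $T$ raises norms by exactly $\frac12$, so the system is irreducible. The operator $T^2-p'T+\kappa q$ does not raise norms if $p'=p$, and raises them by exactly $\frac12$ otherwise. So $p$ is an invariant.
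\end{proof}

\subsection{Classification in rank two}
Let $n=1$, $t=\theta_1+1$ and $T=T_{\eps_1-\eps_2}$. Each central character is that of $X_c$ for some $c$ with $\re c\leq-1$. We apply Theorem~\ref{reduction} with $V=\C_c$. Put $t'=t-c-1$ if $c\notin\Z$, and $t'=t$ if $c\in\Z$.

\begin{thm}\label{sl2}
The simple $\mathfrak{sl}_2$-modules which are free of rank two over $\uh$ and have the central character of $X_c$ correspond bijectively to triples $(g,q,\W(P))$. Here $g,q$ are monic polynomials such that $gq$ divides $tt'$, and $\W(P)$ is an isomorphism class from Theorem~\ref{normal}. The module is the unique simple submodule of $\C(t)^2$ under the action \eqref{eij} with $T=(g/t')P\sigma$. For $c\notin\Z$ this submodule is $\C[t]^2$.
\end{thm}
\begin{proof}
A lattice $M$ is stable if and only if $tM\subset TM\subset(t-c-1)^{-1}M$. For $c\notin\Z$ this says that $t'T$ has a polynomial matrix whose invariant factors $g,gq$ divide $tt'$. Such a lattice is unique, by the argument preceding Theorem~\ref{normal}.

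Let $c\in\Z$. Stability forces regularity outside $\Z$. At $t=0$ the sequence of lattices $T^mM$ can change only after $m=c+1$, where it grows by at most a factor $t^{-1}$, and after $m=0$, where it shrinks by at most a factor $t$. Hence $t\Lambda^-\subset\Lambda^+\subset t^{-1}\Lambda^-$. Conversely, these conditions give a stable lattice: if $c<-1$, use $\Lambda^++\Lambda^-$ between the two steps. Now take the unique lattice which is $\Lambda^+$ at the positive integers and $\Lambda^-$ at all other points. For this lattice the conditions say that $tT$ is polynomial with invariant factors dividing $t^2$.

In both cases it remains to apply Theorems~\ref{reduction} and~\ref{normal}.
\end{proof}

For $c\notin\Z$, the pair $(g,q)$ is the Smith form datum of \cite{GNZ2}, and scalar type means $q=1$.

\section{The $\mathfrak{sl}_{n+1}$ case}

We now assume $n\geq2$ and fix $c$.

\subsection{Admissibility and rank one}
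\begin{lemma}\label{local}
A system is $c$-admissible if and only if it is regular away from the hyperplanes $\theta_i=m$, $m\in\Z$, and along these
\[(\theta_i-m)\Lambda^-\subset\Lambda^+\subset\Lambda^-.\]
In this case, for each $\eta\in\Z^N$ there is a reflexive lattice $M_\eta$ which along $\theta_i=m$ equals $\Lambda^+$ if $m+\eta_i\geq0$ and $\Lambda^-$ otherwise, and which equals the limit lattice along all other divisors. We have $T_\alpha M_\eta=M_{\eta+\alpha}$, and $M_0$ is stable.
\end{lemma}
\begin{proof}
If $M$ is stable under $e_{ij}$ and $e_{ji}$, then for all $\alpha\in Q$
\[(\theta_j+\alpha_j+1)T_\alpha M\subset T_{\alpha+\eps_j-\eps_i}M\subset(\theta_i+\alpha_i)^{-1}T_\alpha M.\]
The forms $\theta_i$ are pairwise nonproportional, so the conditions follow. Conversely, the prescribed local lattices agree with any given lattice along almost all divisors. So their intersection $M_\eta$ is a reflexive lattice, and $\theta_iM_{\eps_j-\eps_i}\subset M_0$.
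\end{proof}

Let $\V$ be admissible of rank $r$. Let $\rho_i$ be the length of $\Lambda^-/\Lambda^+$ along $\theta_i=m$; it does not depend on $m$. Put
\[I=I(\V)=\{i\mid0<\rho_i<r\}.\]
This is the set of $i$ for which $\V$ is singular along $\theta_i\in\Z$. We call $\V$ \emph{normalized} if $\rho_i=0$ for all $i\notin I$. Every admissible system is uniquely of the form $\Gamma_S\otimes\V'$ with $\V'$ normalized and $S\cap I=\varnothing$.

A normalized system of rank one preserves $M_0\simeq R$, so it is a character. Thus the admissible systems of rank one are the $\Gamma_S^\chi$, and these are pairwise nonisomorphic. This recovers the classification of \cite{Ni1}. For $n=1$ the $\Gamma_S^\chi$ also exhaust rank one, since $e_{21}$ then acts on a stable lattice by a divisor of $t(t-c-1)$.

By the proof of Theorem~\ref{reduction}, the generic fibre of $L(V,\V)$ is simple over $U_0$ exactly when $r=1$. So these are the modules in Mendon\c{c}a's conjecture. Recall that a homogeneous vector bundle with fibre $V'$ on a standard chart of $\mathbb P^n$ gives a homomorphism $U\to\ca D(\C^n)\otimes\End V'$. An \emph{exponential tensor module} is a module $P\otimes V'$, where $P$ is a product of $n$ factors, each of which is $\C[y]e^{ay}$ or its Fourier transform $\delta_a$, with $a\neq0$. As in \cite{Ni1}, we allow a twist by the automorphism $\tau:x\mapsto-x^{\mathsf T}$.

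\begin{cor}\label{conj}
For all $n\geq1$ and all central characters, each $L(V,\Gamma_S^\chi)$ is, up to a twist by $\tau$, a subquotient of an exponential tensor module.
\end{cor}
\begin{proof}
The module is a subquotient of $F\otimes(X_c\otimes\Gamma_S^\chi)$. Twisting by $\tau$ replaces $\theta_i$ by $-\theta_i-1$, $c$ by $-c-N$, and $S$ by its complement. So we may assume $N\notin S$. By \eqref{assoc}, the localization of our module is a composition factor of $(K\otimes M(V'))\otimes\Gamma_S^\chi$ for some constituent $V'$ of $F\otimes\C_c$.

Now $M(V')$ is the tensor module with $P=\delta_1\otimes\dots\otimes\delta_1$. On $P$ the coordinate $y_j$ acts as $T_{\eps_j-\eps_N}$, where $\theta_j=-\partial_jy_j$. On the generator of $\delta_a$ it acts by $a$, and on $e^{ay}$ it acts by $-(\theta_j+1)/a$. Hence a suitable change of the factors tensors $K\otimes P$ with $\Gamma_S^\chi$. The homomorphism above is $Q$-graded, so, as in \eqref{assoc}, the same happens to $K\otimes(P\otimes V')$. Thus an exponential tensor module has a subquotient which is a stable lattice in the localization of our module. This lattice contains our module.
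\end{proof}

\subsection{Hypergeometric systems}\label{hyper}
Let $a_1,\dots,a_s\in\C$ be distinct, $s\geq2$, and let $\xi\in\C$. Put $\omega_0=dx$, $\omega_j=dx/(x-a_j)$ and $\nabla=d+\xi\omega_0+\sum\ell_j\omega_j$, where the $\ell_j$ are variables. Let $\ca E$ be the cokernel of $\nabla$ on $\C(\ell)[x,\prod(x-a_j)^{-1}]$. Let $T_j$ act by $\ell_j\mapsto\ell_j+1$ followed by multiplication by $x-a_j$. This makes $\ca E$ a system for $\Z^s$.

It is irreducible. Indeed, it is the localized Mellin transform of the direct image of a connection of rank one under the closed embedding $x\mapsto(x-a_j)_j$ into $(\C^*)^s$ (see \cite{LS}). This direct image is simple by Kashiwara's equivalence.

Reduction of pole orders shows that $\omega_1,\dots,\omega_s$ span $\ca E$. If $\xi\neq0$, they form a basis and $\xi\omega_0=-\sum\ell_j\omega_j$. If $\xi=0$, their only relation is $\sum\ell_j\omega_j=0$, and $(1-\ell_\infty)\omega_0=-\sum a_j\ell_j\omega_j$, where $\ell_\infty=-\sum\ell_j$. In this case the construction is symmetric in the points $a_1,\dots,a_s,\infty$, as a M\"obius transformation changes the operators only by constants.

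Let $\Omega=\sum_{j\geq1}\C[\ell]\omega_j$. Since $T_j\omega_l=\omega_0+(a_l-a_j)\omega_l$, we have
\begin{equation}\label{omega}
T_j\Omega=\langle\omega_0,\ \omega_l\ (l\neq j)\rangle,\qquad\Omega/T_j\Omega\simeq\C[\ell]/(\ell_j).
\end{equation}
For $\xi=0$ the second formula holds away from $\ell_\infty=1$. Consequently $\ca E$ is regular except where some $\ell_j$ is an integer (including $\ell_\infty$, if $\xi=0$). Along each such hyperplane, $\Lambda^+\subset\Lambda^-$ has colength one.

We shall substitute for the $\ell_j$ affine functions on $\h^*$ with integral linear parts, with $\ell_1$ and (if $\xi=0$) $\ell_\infty$ nonconstant. By \eqref{omega} this gives a system for $Q$. Its isomorphism class does not change if we add an integer to any $\ell_j$ which is not itself a constant integer.

There are two cases of rank two. The \emph{Kummer system} $\ca K(t,b;\xi)$ has points $0,1$, parameters $\ell=(t,b)$ and $\xi\neq0$. The \emph{Gauss system} $\ca G(t,b,b';z)$ has points $0,1,z$, parameters $\ell=(t,b,b')$ and $\xi=0$. Put $v=\omega_1$. Expanding $\nabla(x-1)$ and $\nabla((x-1)(x-z))$ gives, respectively,
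\begin{align}
\xi T^2v&=-(t+b+1-\xi)Tv+tv,&&T=T_1,\label{K}\\
T^2v&=\big((t+b'+1)+z(t+b+1)\big)Tv-zt(t+b+b'+1)v,&&T=(1-\ell_\infty)T_1.\label{G}
\end{align}
In \eqref{K} the formal eigenvalue of slope one is $-(t+b)/\xi+O(t^{-1})$, so its exponent is $b$. In \eqref{G} the exponents at $1$ and $z$ are $b'$ and $b$, by Lemma~\ref{gauss}.

\subsection{The number of variables}
Let $E(\V)\subset\Hom(Q,\mathbb Q)$ be the span of the forms $\theta_i$, $i\in I$, and of the slopes of $\End\V$ for the total degree. It is unchanged by twists of rank one.

\begin{lemma}\label{pullback}
Let $\V$ be irreducible and normalized. Then $\V$ is the tensor product of a character and the pullback of a system for $Q/E(\V)^\perp$. Conversely, if $\End\V$ is spanned by $T_\beta$-invariants, then $\beta\in E(\V)^\perp$.
\end{lemma}
\begin{proof}
An element $\beta\in E(\V)^\perp$ preserves $M_0$, so it acts on the determinant by a constant. All slopes agree on $\beta$, so they all vanish on it. Hence $E(\V)^\perp$ acts locally finitely on $M_0$ and has a common eigenvector. The corresponding eigenspace is $Q$-stable, so it spans $\V$. Extending the eigenvalue to a character of $Q$ proves the first claim.

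In the converse, the slopes of $\End\V$ vanish on $\beta$, and $\End\V$ is regular along every hyperplane not parallel to $\beta$. Its limit lattices are $\End\Lambda^\pm$, so $\V$ is not singular along such a hyperplane.
\end{proof}

\begin{thm}\label{bound}
Let $\V$ be an irreducible admissible system of rank $r$. If $|I|<N$, then $\dim E(\V)\leq r$. If $|I|=N$, then $n\leq r+1$. For every $r\geq2$ both bounds are attained.
\end{thm}
\begin{proof}
We may assume that $\V$ is normalized. If $|I|<N$, put $\epsilon=0$ and renumber so that $N\notin I$. Otherwise put $\epsilon=1$; then $\dim E(\V)=n$. We must show that $\dim E(\V)\leq r+\epsilon$.

\emph{Step 1: induced systems.} Write $\V$ as induced from a system $\W$ for a subgroup $Q_1\subset Q$ of finite index $m$, with $m$ maximal. Then $\W$ is irreducible of rank $r'=r/m$. Define $I(\W)$ as the set of $i$ such that $\W$ is singular along some hyperplane $\theta_i=\text{const}$, and define $E(\W)$ as before. The systems $\V$ and $\W$ have the same slopes.

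If $\theta_i(Q_1)=\Z$, we can choose coset representatives in $\ker\theta_i$. In this case $i\in I(\V)$ implies $i\in I(\W)$. The remaining forms $\theta_i$ span a space of dimension at most $\log_2m$, because any $n$ of the forms $\theta_i$ are a basis of $\Hom(Q,\Z)$. Hence
\begin{equation}\label{induced}
\dim E(\V)\leq\dim E(\W)+\log_2m.
\end{equation}
Since $r'+\log_2m\leq r$, it suffices to prove $\dim E(\W)\leq r'+\epsilon$. If $r'=1$, then $E(\W)=0$, so we assume $r'\geq2$.

\emph{Step 2: every $Q_1$-stable $K$-subalgebra of $\End\W$ is central simple.} Its radical vanishes because $\W$ is irreducible. The primitive idempotents of its centre are permuted transitively by $Q_1$, so by maximality of $m$ the centre is a field. The branch locus in $\h^*$ of this extension of $K$ is $Q_1$-invariant, hence empty. As $\h^*$ is simply connected, the centre is $K$. In particular, every $Q_1$-eigenvector $x\in\End\W$ is a scalar, since $K[x]$ is stable and commutative.

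\emph{Step 3: a tensor decomposition.} For $a\leq n$ choose a positive multiple $\alpha_a\in Q_1$ of $\eps_a-\eps_N$. Let $\ca B_a\subset\End\W$ be the $K$-span of the $T_{\alpha_a}$-invariants. It is a stable subalgebra.

We claim that $\bigcap_a\ca B_a=K$. By descent the intersection is spanned by $\alpha_a$-invariants for each $a$. In a basis of $\alpha_1$-invariants, the matrices of the other operators do not involve $\theta_1$. So we may specialize $\theta_1$ and conclude by induction that the intersection is spanned by common invariants. The group $Q_1$ acts on these through a finite quotient, so they are sums of eigenvectors. Step 2 proves the claim.

Choose a minimal set $\Sigma$ with $\bigcap_{a\in\Sigma}\ca B_a=K$, and put $j=|\Sigma|$. The successive intersections form a strictly decreasing chain of central simple algebras. Taking the centralizer of each in the preceding one, we get
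\[\End\W=\ca D_1\otimes\dots\otimes\ca D_j,\]
where $\ca D_a$ is stable and central simple of degree $r_a\geq2$, and $\prod r_a=r'$.

Let $k=\C(\theta_b\mid b\leq n,\ b\notin\Sigma)$. From now on we use the degree over $k$ in the variables $\theta_\Sigma=(\theta_a)_{a\in\Sigma}$. The slope decomposition of $\widehat K\otimes\ca D_a$ is an algebra grading. It defines a faithful action of a torus whose dimension is that of the span of the slopes. This dimension is therefore at most $r_a-1$. So the slopes of $\End\W$ span a space of dimension at most $\sum(r_a-1)\leq r'-j$.

Let $Q'\subset Q_1$ be the common kernel of these slopes, of the forms $\theta_a$ for $a\in\Sigma$, and of $\epsilon\theta_N$. Its corank is at most $r'+\epsilon$. By the second part of Lemma~\ref{pullback}, whose proof applies to $\W$, it remains to show that $\End\W$ is spanned by $Q'$-invariants.

\emph{Step 4: density.} The group $Q'$ preserves the $k[\theta_\Sigma]$-lattice $M=k\cdot(M_0\cap\W)$. Indeed, for $\beta\in Q'$ the lattices $M_\beta$ and $M_0$ differ only along hyperplanes whose equations lie in $k$. Hence $Q'$ acts on the determinant by elements of $k^*$. All slopes of $\W$ agree on $Q'$, so they vanish on it. Intersecting $M$ with a large $Q'$-stable lattice over the valuation ring, we get a finite dimensional $Q'$-stable $k$-space $Y$ which spans $\W$.

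Let $Q''$ be generated by the $\alpha_a$, $a\in\Sigma$. As a $K\rtimes Q''$-module, $\W$ is semisimple, because its socle is $Q_1$-stable. Its endomorphism ring is $k$, by the choice of $\Sigma$. So it is simple. The ring $B=\C[\theta_\Sigma]\rtimes Q''$ commutes with $Q'$. Hence the image $Z$ of $k\otimes B$ in $\Hom_k(Y,\W)$ is spanned over $k$ by $Q'$-invariants.

By the Jacobson density theorem, each $x\in\End\W$ agrees on $Y$ with an element of $K\rtimes Q''$. Clearing denominators, we get $fx|_Y\in Z$ for some $f\in K^*$. Thus the $k$-space $\{x\in\End\W\mid x|_Y\in Z\}$ spans $\End\W$ over $K$. It embeds in $Z$ as a $Q'$-stable subspace, so by descent it is spanned by invariants. This proves the bounds.

\emph{Sharpness.} Substitute $\ell_j=\theta_j+1$ in $\ca E$. For $\xi\neq0$ and $s=r\leq n$ we get an irreducible admissible system of rank $r$ with $I=\{1,\dots,r\}$. For $\xi=0$, $s=n=r+1$ and $c=-N$ we have $\ell_\infty=\theta_N+1$, and we get one with $|I|=N$.
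\end{proof}

\subsection{Classification in rank two}
\begin{thm}\label{ranktwo}
The irreducible $c$-admissible systems of rank two are the systems $\Gamma_S^\chi\otimes\V$, where $S\cap I(\V)=\varnothing$ and $\V$ is one of the following.
\begin{enumerate}[$(1)$]
\item $I=\varnothing$: the pullback along $t=u$ of a system from Theorem~\ref{normal} with $q=1$, where $u\in\Hom(Q,\Z)$ is primitive and is chosen once in each pair $\pm u$.
\item $I=\{i\}$: the pullback along $t=\theta_i+1$ of a system from Theorem~\ref{normal} with $q=t$.
\item $I=\{i,j\}$ with $i<j$: $\ca K(\theta_i+1,\theta_j+1;\xi)$ or $\Gamma_{\{j\}}\otimes\ca K(\theta_i+1,-\theta_j;\xi)$, where $\xi\in\C^*$.
\item $n=2$, $c\notin\Z$ and $|I|=3$: $\ca G(\theta_1+1,\theta_2+1,-c-3;z)$, where $z\in\C\setminus\{0,1\}$.
\item $n=3$, $c\in\Z$ and $|I|=4$: $\ca G(\theta_1+1,\theta_2+1,\theta_3-c-3;z)$, where $z\in\C\setminus\{0,1\}$.
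\end{enumerate}
In $(1)$ and $(2)$, let $\chi$ run over one extension of each character of $\ker u$, respectively $\ker\theta_i$. Then the list has no repetitions.
\end{thm}

The proof uses restriction to the singular hyperplanes. Let $\V$ be normalized of rank two, let $i\in I$, and let $\alpha$ be primitive with $\alpha_i=0$. Let $k$, $t$ and $T$ be as in Lemma~\ref{invariance}, and suppose that $TM_0\subset M_0$. Then $M=k\cdot M_0$ is free over $k[t]$. For almost all $m\in\Z$ we can reduce its coefficients modulo $\theta_i-m$.

Put $A_\eta=M_\eta/M_{\eta+\eps_i}$. This is a torsion free module of rank one on the hyperplane $\theta_i=-\eta_i-1$. Take $m\gg0$ and $\eta=-(m+1)\eps_i$. Near $\theta_i=m$ we have $M_0=M_{\eta+\eps_i}$. So multiplication by $\theta_i-m$ identifies $A_\eta$ with a saturated $T$-stable line in the reduction of $M$. Let $d'$ and $d''$ be the degrees in $t$ by which $T$ acts on this line and on the quotient.

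\begin{lemma}\label{growth}
For all large $m$, the growth of $T$ is $\max(d',d'')$.
\end{lemma}
\begin{proof}
The reduction of $T$ is triangular, so it has growth $\max(d',d'')$. Growth cannot increase under reduction. If the two slopes of $T$ are equal, its growth is $\frac12(d'+d'')$, and the claim follows. Otherwise there is a basis over $k(t)$ in which $T$ has matrix $t^\mu(\operatorname{diag}(\lambda,0)+O(t^{-1}))$ with $\lambda\neq0$. This form survives reduction for almost all $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ranktwo}]
The listed systems are admissible by Lemma~\ref{local} and \eqref{omega}. In (1)--(3) they are twists of pullbacks of irreducible systems. In (4) and (5) they are irreducible by \eqref{G} and Lemma~\ref{gauss}. Conversely, let $\V$ be irreducible and normalized. By Theorem~\ref{bound}, either $|I|\leq2$ or $|I|=N\in\{3,4\}$.

\emph{The case $|I|\leq1$.} If $I=\varnothing$, then $E(\V)$ is spanned by the difference of the two slopes. It is nonzero by irreducibility, and Lemma~\ref{pullback} gives (1).

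Let $I=\{i\}$, and let $\alpha$ be primitive with $\alpha_i=0$. Then $T=T_\alpha$ is bijective on $M$, so its growth is zero by Lemma~\ref{growth}. Thus $T$ is locally finite over $k$. Its eigenvalues are roots of the leading polynomial for $\nu=0$, so they lie in $\C$ by Lemma~\ref{invariance}. An eigenspace is $Q$-stable and therefore spans $\V$. By Lemma~\ref{pullback} we get $E(\V)=\mathbb Q\theta_i$, and this gives (2).

\emph{A comparison principle.} From now on $|I|\geq2$. Then $\dim E(\V)\geq2$, so $\V$ is not induced, by \eqref{induced}. Hence Step 2 above applies to $\V$. Let $\alpha$ be a root with $\alpha_i\neq0$ for some $i\in I$. The span of the $T_\alpha$-invariants in $\End\V$ is central simple, and it is proper by Lemma~\ref{pullback}. So it equals $K$. As in Step 4, $\V$ is irreducible under $T_\alpha$, with commutant $k$.

Suppose now that $\V'$ has rank two, and that some nonzero $K$-linear map $\V\to\V'$ commutes with $T_\alpha$ up to a given constant. Such maps form a $Q$-stable line over $k$. So $\V'$ is a twist of $\V$ by a system of rank one, and the two systems have the same singular hyperplanes. If $\V'$ is also admissible and normalized, the twist is regular everywhere, so it is a character.

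\emph{The case $|I|=2$.} Say $I=\{1,2\}$. Take $\alpha=\eps_1-\eps_N$, $t=\theta_1+1$ and $T=T_\alpha$. On the determinant of $M_0$, the map $T$ acts by $\kappa t$ with $\kappa\in\C^*$. Lemma~\ref{growth} with $i=2$ shows that $T$ has growth one. By Lemmas~\ref{invariance} and~\ref{cyclic},
\[T^2v=(p_1t+p_0)Tv-\kappa tv,\qquad p_1\in\C^*,\quad p_0\in k.\]
After multiplying $T$ by a constant, this is \eqref{K} for some $\xi\in\C^*$ and $b\in k$. The exponent $b$ is affine with integral linear part, by Lemma~\ref{invariance}. The map $v\mapsto\omega_1$ and the comparison principle show that $\V$ is a twist of $\ca K(t,b;\xi)$.

Among the hyperplanes parallel to $\alpha$, the system $\V$ is singular exactly along $\theta_2\in\Z$. So $b$ is nonconstant, and by \eqref{omega} the hyperplanes $b\in\Z$ are the hyperplanes $\theta_2\in\Z$. Hence $b\in\pm\theta_2+\Z$, which gives (3).

\emph{The case $|I|=N\in\{3,4\}$.} We first find a root along which the growth is one. For $i\neq j$ and $\eta\in\Z^N$ with $\sum\eta_l\ll0$, let $g_{ij}\in\{0,1\}$ be the length of
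\[M_\eta/(M_{\eta+\eps_i}+M_{\eta+\eps_j})\]
at the generic point of $\{\theta_i=-\eta_i-1,\ \theta_j=-\eta_j-1\}$. This number does not depend on $\eta$. Indeed, translation by $Q$ lets us fix $\eta_i$ and $\eta_j$. Another coordinate $\eta_l$ matters only if $N=3$ and $c\in\Z$. In that case the point lies on the hyperplane $\theta_l=m$ with $m+\eta_l=c+2+\eta_1+\eta_2+\eta_3<0$, so the lattice along this hyperplane is always $\Lambda^-$.

Clearly $g_{ij}=g_{ji}$, and two of $g_{12},g_{13},g_{23}$ are equal. By the symmetry of the Gauss system, renumbering the indices preserves the families (4) and (5) up to characters. So we may assume that $g_{21}=g_{2N}$.

Take $\alpha=\eps_1-\eps_N$, $t=\theta_1+1$ and $T=-\theta_NT_\alpha$. Then $\det T$ is a constant times $t(t+a)$, where $a=-\theta_N-t\in k$. For $i=2$, the action of $T$ on $A_\eta$ is the composite
\[A_\eta\xrightarrow{\ T_\alpha\ }A_{\eta+\alpha}\xrightarrow{\ -\theta_N\ }A_{\eta+\eps_1}\longrightarrow A_\eta .\]
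The first map is bijective. The other two have cokernels of length $1-g_{2N}$ and $g_{21}$. So $d'=1$, and therefore $d''=1$. By Lemmas~\ref{growth}, \ref{invariance} and~\ref{cyclic}, $T$ satisfies a recurrence as in Lemma~\ref{gauss}, with $(a_1,a_2)=(0,a)$ and $\lambda_1,\lambda_2\in\C^*$.

Suppose that $\lambda_1=\lambda_2$. The recurrence is reducible on infinitely many hyperplanes $\theta_2=m$. By Lemma~\ref{gauss}(ii), $p_0=\lambda_1(a+1)$ on each of them, hence identically. This contradicts irreducibility.

So after rescaling $T$ we have $(\lambda_1,\lambda_2)=(1,z)$ with $z\neq1$. The recurrence is then \eqref{G}, with
\[b,b'\in k,\qquad b+b'=-\theta_1-\theta_N-2.\]
The exponents $b$ and $b'$ are affine with integral linear parts. By irreducibility, neither is a constant integer. By the comparison principle, $\V$ is a twist of $\ca G=\ca G(t,b,b';z)$.

Let $H$ be a hyperplane parallel to $\alpha$. By \eqref{omega}, $\ca G$ is regular along $H$ if neither $b$ nor $b'$ is an integer on $H$, and singular if exactly one of them is. It is also singular if both are integers on $H$ and their linear parts point in opposite directions. To see this, shift the parameters so that $b=b'=0$ on $H$. The two limit lattices are then the pullbacks of $T_2\Omega$ and $T_3\Omega$, and both have colength one in that of $\Omega$. The fibre of $\Omega$ has basis $\omega_2,\omega_3$, and $\omega_0=\omega_1=0$ there. So the two lattices have the distinct images $\langle\omega_3\rangle$ and $\langle\omega_2\rangle$, and they are not proportional.

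Let $N=4$. Then $\V$ is singular along $\theta_2\in\Z$ and along $\theta_3\in\Z$. So the linear parts of $b$ and $b'$ are proportional to $\theta_2$ and $\theta_3$, after exchanging the points $1$ and $z$ if necessary. Their sum is $\theta_2+\theta_3$, so they equal $\theta_2$ and $\theta_3$. Comparing singular hyperplanes gives $b\in\theta_2+\Z$ and $b'\in\theta_3+\Z$. Hence $c\in\Z$, and we get (5).

Let $N=3$. The linear parts are $m\theta_2$ and $(1-m)\theta_2$ for some $m\in\Z$. If $m\neq0,1$, they point in opposite directions, and one of the coefficients has absolute value at least two. Then $\ca G$ is singular along some hyperplane $\theta_2=y$ with $y\notin\Z$, which is impossible. So we may assume that $b\in\theta_2+\Z$ and that $b'\in-c+\Z$ is constant. Since $b'\notin\Z$, we get (4).

\emph{Uniqueness.} The numbers $\rho_i$ determine $I$ and $S$. In (1) the space $E$ determines $\pm u$. In (1) and (2), the restriction of $\chi$ to the kernel is the eigenvalue found in Lemma~\ref{pullback}. The rest follows from descent and Theorem~\ref{normal}.

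In (3)--(5), the quotient of the two formal eigenvalues of $T_1$ is unchanged by twisting. In (3) it is $-\xi^{-1}t(1+2bt^{-1}+\cdots)$, which determines $\xi$ and the sign of $\theta_j$. In (4) and (5) it determines the pair $(z,\,b-b'\bmod\Z)$ up to replacement by $(z^{-1},\,b'-b\bmod\Z)$. The linear part of $b-b'$ is prescribed and nonzero, so $z$ is determined. Finally, an isomorphism $\V\simeq\chi\otimes\V$ is a $Q$-eigenvector in $\End\V$. By Step 2 it is a scalar, and so $\chi$ is trivial.
\end{proof}

\subsection{Unbounded rank}
\begin{prop}\label{wild}
For every $n\geq1$ and every $c$, the isomorphism classes of finite dimensional simple modules over the free algebra $\C\langle x,y\rangle$ embed into those of irreducible $c$-admissible systems.
\end{prop}
\begin{proof}
For a finite dimensional $\C\langle x,y\rangle$-module $W$, put $M=\C[t]\otimes(W\oplus W)$ and
\[T=\begin{pmatrix}t^3+tx+y&1\\1&0\end{pmatrix}\sigma.\]
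This map is bijective on $M$, so the pullback along $t=\theta_1$ is admissible. We show that each subsystem $\ca U$ of $\C(t)\otimes M$ comes from a submodule of $W$. This proves irreducibility for simple $W$. Applied to the graph of an isomorphism, it also shows that the system determines $W$.

The lattice $\Lambda=\C[[t^{-1}]]\otimes(W\oplus W)$ is the sum of its intersections with the two slope spaces. On these, $T$ has matrices $t^3(1+O(t^{-2}))$ and $-t^{-3}(1+O(t^{-2}))$. Let $\widehat{\ca U}$ be the completion of $\ca U$. Then $T$ acts on the determinant of $\Lambda\cap\widehat{\ca U}$ by $\pm t^j(1+O(t^{-2}))$ for some $j$, and on the determinant of $M\cap\ca U$ by a constant. Comparing exponents, we see that the ratio of these two determinants has degree zero.

Thus $\ca U$ defines a subbundle of degree zero of a trivial bundle on $\mathbb P^1$. Such a subbundle is constant, so $\ca U$ is spanned by a subspace of $W\oplus W$. This subspace is stable under each coefficient of the matrix of $T$. Hence it equals $W'\oplus W'$ for a submodule $W'$ of $W$.
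\end{proof}

\end{document}
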